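\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\can}{{\rm can}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\ad}{{\rm ad}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\coH}{{{\rm co}H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ww}{\mathcal{W}}
\def\ot{\otimes}
\def\ol{\overline}
\def\ul{\underline}
\def\wt{\widetilde}

\begin{document}
\title[Structure theorems for partial coactions]{Kreimer-Takeuchi and Schneider theorems
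for partial coactions of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finitely generated projective Hopf algebra over a commutative ring coact partially
on an algebra. We prove that the canonical map is bijective as soon as it is surjective,
and that the extension is faithfully flat Galois if and only if the canonical map and the
trace are surjective. No symmetry or centrality is assumed. Over a field, we extend
Schneider's structure theorem to symmetric partial coactions of Hopf algebras with
bijective antipode, and to all partial coactions of finite dimensional or commutative
Hopf algebras. The main tool is a determinant trick for comodule algebras.
\end{abstract}
\maketitle

\section*{Introduction}
Partial coactions of Hopf algebras and their Galois theory are due to Caenepeel and Janssen
\cite{CJ}. A partial $H$-comodule algebra $A$ with coinvariants $T$ comes with a canonical map
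$\can: A\ot_TA\to (A\ot H)\rho(1_A)$, and it is called a faithfully flat partial $H$-Galois
extension if $\can$ is bijective and $A$ is faithfully flat as a left $T$-module.
For $H$ finitely generated and projective, \cite[Theorem 5.2]{CJ} characterizes these
extensions in terms of a dual map, a Morita context and an equivalence of categories.

For ordinary coactions, much weaker conditions suffice. If $H$ is finitely generated and
projective, then a surjective canonical map is bijective, by a theorem of Kreimer and Takeuchi
\cite{KT}. If $H$ is any Hopf algebra with bijective antipode over a field, then surjectivity
and the existence of a total integral characterize the faithfully flat Galois extensions, by
Schneider's structure theorem \cite{Schneider}.

Alves and Batista \cite{AB1} proved a partial Kreimer-Takeuchi theorem for a finite dimensional
Hopf algebra over a field, assuming that the partial action is symmetric and that the
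elements $h\cdot 1_A$ are central. Castro, Freitas, Paques, Quadros and Tamusiunas \cite{CFPQT}
gave a list of equivalent Galois conditions for symmetric partial actions, after showing that the
partial smash product is then Frobenius over $A$. Symmetric partial coactions of multiplier
Hopf algebras with integrals are studied in \cite{ABFFM}. Symmetry is not one of the axioms of
\cite{CJ}, and without it the Morita context no longer has the shape on which
\cite{AB1,CFPQT} rely, see Example~\ref{ex:nonsym}.

In this paper we prove the Kreimer-Takeuchi theorem for \emph{all} partial coactions of finitely
generated projective Hopf algebras, over any commutative ring (Theorem~\ref{th:KT}). We deduce
that the conditions of \cite[Theorem 5.2]{CJ} hold if and only if the canonical map and the trace
are surjective (Theorem~\ref{th:trace}). Over a field, we then drop the finiteness of $H$
(Theorem~\ref{th:Sch}). Every faithfully flat partial Galois extension is projective over $T$,
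and is the restriction of an ordinary one with the same coinvariants. Schneider's criterion holds if
the coaction is symmetric, or if $H$ is finite dimensional or commutative. One case is left
open: we do not know whether this criterion is sufficient for non-symmetric coactions of
infinite dimensional noncommutative Hopf algebras.

We compare $A$ with an ordinary comodule algebra $B$ that has $A$ as a quotient, using the
globalization of \cite{AB2,SV}. The difficulty is to lift surjectivity of the canonical map from $A$ to $B$.
This calls for a form of Nakayama's lemma, which we prove in Section~\ref{se:1}. It rests on
a linear relation between braiding operators, obtained by counting dimensions; counts of this
kind go back to the theory of polynomial identities \cite{Regev}, and are applied to braided
categories in \cite{EP}. Section~\ref{se:2} describes $B$, the lifting is done in
Section~\ref{se:3}, and the main theorems are in Section~\ref{se:4}.

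Throughout, $k$ is a commutative ring and $(H,\delta,\epsilon,S)$ is a Hopf algebra that is
projective over $k$, with $S$ bijective. The last condition is automatic if $H$ is finitely
generated \cite{Pareigis}. We write $\delta(h)=h_{(1)}\ot h_{(2)}$, and $x_{[0]}\ot x_{[1]}$ for the
coaction on an ordinary right $H$-comodule. An identity map is denoted by the name of its domain.

\section{A determinant trick}\label{se:1}
In this section, $k$ is a field and $B$ is a right $H$-comodule algebra. If $N$ is a right
$B$-module and $W$ is a right $H$-module, then $N\ot W$ is a right $B$-module, with
$(n\ot w)b=nb_{[0]}\ot wb_{[1]}$.

Let $Z$ be a right $H$-module that is also a right $H$-comodule; no compatibility is required.
Then $X=B\ot Z$ is a $B$-bimodule, the left action being multiplication in $B$. It is also a
comodule, via $b\ot z\mapsto b_{[0]}\ot z_{[0]}\ot b_{[1]}z_{[1]}$.

\begin{proposition}\label{pr:det}
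Assume that $Z$ is finite dimensional. Let $Y$ be a subbimodule and subcomodule of $X=B\ot Z$,
and let $I$ be a right ideal of $B$ such that $X=Y+IX$. Then $Xb\subset Y$ for some $b\in 1+I$.
\end{proposition}

\begin{proof}
We can assume that $d=\dim Z>0$. Let $Z^n$ be the $n$-th tensor power of the $H$-module $Z$.
For $N$ and $W$ as above, we define a bilinear operation
$$N\times (B\ot W)\to N\ot W,\qquad u*(b\ot w)=ub\ot w.$$
It is right $B$-linear in the second variable, and therefore associative. Put $Y_0=k1_B$, and let
$Y_n=Y*\cdots *Y\subset B\ot Z^n$ be the span of the products of $n$ elements of $Y$.

For every comodule $U$, the map
$$c_{W,U}: W\ot U\to U\ot W,\qquad w\ot u\mapsto u_{[0]}\ot wu_{[1]}$$
is bijective, with inverse $u\ot w\mapsto wS^{-1}(u_{[1]})\ot u_{[0]}$. For $u\in N$, $w\in W$
and $x\in X$, it follows from the definitions that
\begin{equation}\label{eq:braid}
(N\ot c_{W,Z})((u\ot w)*x)=(u*x_{[0]})\ot wx_{[1]}.
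\end{equation}

\emph{Step 1: $B\ot Z^n=Y_n+I\ot Z^n$ for $n\geq 1$.}
Take $N=B/I$. By assumption, $\ol{1}*Y=N\ot Z$. Since $c_{W,Z}$ and $c_{W,Y}$ are bijective,
\eqref{eq:braid} shows that $(N\ot W)*Y=N\ot W\ot Z$ for every $W$. By induction,
$\ol{1}*Y_{n+1}=(\ol{1}*Y_n)*Y=N\ot Z^{n+1}$.

\emph{Step 2: a linear relation.}
Write $c=c_{Z,Z}$, and consider
\begin{gather*}
\Phi_n: \Hom(Z^{n+1},Z)\ot Z^*\to \Hom(Z^{n+2},Z),\\
\Phi_n(g\ot\xi)=(Z\ot \xi)\circ c\circ (Z\ot g).
\end{gather*}
$Z^*$ is a left $H$-module, with $(h\xi)(z)=\xi(zh)$. Under the identification
$Z\ot Z^*=\End(Z)$, the map $\Phi_n$ is the tensor product of the identity of $(Z^{n+1})^*$ with
$z\ot\xi\mapsto z_{[0]}\ot z_{[1]}\xi$. This last map has inverse
$z\ot\xi\mapsto z_{[0]}\ot S(z_{[1]})\xi$, so $\Phi_n$ is bijective. We define subspaces
$\Ww_n$ and $\Uu_n$ of $\Hom(Z^{n+1},Z)$, for $n\geq 0$, by
$$\Ww_n=\{Z\ot f\mid f\in (Z^n)^*\},\quad \Uu_0=0,\quad
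\Uu_{n+1}=\Phi_n((\Uu_n+\Ww_n)\ot Z^*).$$
If $\Uu_n\cap \Ww_n=0$ for all $n$, then $\dim(\Uu_n+\Ww_n)=(n+1)d^n$ by induction. For large
$n$ this exceeds $\dim\Hom(Z^{n+1},Z)=d^{n+2}$. Hence there are $n\geq 1$ and
$0\neq f\in (Z^n)^*$ with $Z\ot f\in \Uu_n$.

\emph{Step 3.} We show by induction on $m\geq 0$ that
\begin{align}
(B\ot g)(X*Y_m)&\subset Y\quad\text{for } g\in \Uu_m;\label{eq:ind1}\\
(B\ot g)(Y_{m+1})&\subset Y\quad\text{for } g\in \Uu_m+\Ww_m.\label{eq:ind2}
\end{align}
For $m=0$, \eqref{eq:ind1} is trivial. For $x\in X$, $w\in B\ot Z^m$ and $f'\in (Z^m)^*$, we have
\begin{equation}\label{eq:contr}
(B\ot Z\ot f')(x*w)=x\,(B\ot f')(w).
\end{equation}
As $Y$ is a right $B$-module, this proves \eqref{eq:ind2} for $g\in\Ww_m$. So \eqref{eq:ind1}
implies \eqref{eq:ind2}. Now assume \eqref{eq:ind2}, and take $g\in\Uu_m+\Ww_m$, $\xi\in Z^*$,
$x=b\ot z\in X$ and $w\in Y_{m+1}$. Then $y=(B\ot g)(w)\in Y$, and \eqref{eq:braid} gives
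$$(B\ot \Phi_m(g\ot \xi))(x*w)=(X\ot\xi)(B\ot c)(x*y)=by_{[0]}\,\xi(zy_{[1]}).$$
This lies in $Y$, because $Y$ is a subcomodule and a left $B$-module. We have proved
\eqref{eq:ind1} for $m+1$.

\emph{Step 4.} Take $n$ and $f$ from Step 2, and $z\in Z^n$ with $f(z)=1$. By Step 1, there is
$w\in Y_n$ congruent to $1\ot z$ modulo $I\ot Z^n$. Then $b=(B\ot f)(w)\in 1+I$, and
$Xb\subset Y$ by \eqref{eq:contr} and \eqref{eq:ind1}.
\end{proof}

If $H=k$, then a relation as in Step 2 expresses that the $(d+1)$-st exterior power of $Z$
vanishes, and $b$ is a determinant.

\begin{corollary}\label{co:ideal}
Assume that $H$ is finite dimensional. Let $R$ be an algebra, and $B$ a unital subalgebra and
subcomodule of $(R\ot H,R\ot\delta)$. If $J$ is a right ideal of $B$ with $1\in J(1\ot H)$, or a
left ideal with $1\in (1\ot H)J$, then $J=B$.
\end{corollary}

\begin{proof}
The second case is the first one for $R^\op$ and $H^\op$. In the first case, let $Z=H$, with coaction
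$\delta$ and action $h\cdot g=S(g_{(1)})hg_{(2)}$. For $b\in B$, we have
$(1\ot h)b=b_{[0]}(1\ot h\cdot b_{[1]})$. Hence
$$\chi: X=B\ot Z\to R\ot H,\qquad \chi(b\ot h)=b(1\ot h)$$
is a map of bimodules and comodules. Its image is a subalgebra, and $\chi(JX)=J(1\ot H)$ is a
right ideal of this subalgebra containing $1$. So $X=\Ker\chi+JX$. Proposition~\ref{pr:det}
provides $b\in 1+J$ such that $b=\chi((1\ot 1)b)=0$.
\end{proof}

\section{Globalization of lax relative Hopf modules}\label{se:2}
We return to an arbitrary commutative ring $k$, and recall some definitions from \cite{CJ}.
A right partial $H$-comodule algebra is an algebra $A$ with a linear map $\rho: A\to A\ot H$
such that, writing $p=\rho(1_A)$,
\begin{equation}\label{eq:ax}
\begin{gathered}
\rho(ma)=\rho(m)\rho(a),\qquad (A\ot\epsilon)\rho(m)=m,\\
(\rho\ot H)\rho(m)=\bigl((A\ot\delta)\rho(m)\bigr)(p\ot 1),
\end{gathered}
\end{equation}
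for all $m,a\in A$. We fix such an algebra $A$. The coaction is called \emph{symmetric} if $p\ot 1$
commutes with $(A\ot\delta)\rho(a)$ for all $a\in A$.

A lax relative Hopf module is a right $A$-module $M$ with a linear map $\rho: M\to M\ot H$
satisfying the identities \eqref{eq:ax} for $m\in M$. These modules form a category $\Mm_A^H$, isomorphic to
the category of right comodules over the $A$-coring $\Cc=(A\ot H)p$, see \cite[Prop. 3.1]{CJ}.
As $\Cc$ is a projective left $A$-module, $\Mm_A^H$ is abelian and the forgetful functor to $\Mm_A$
is exact. Put
$$M^\coH=\{m\in M\mid \rho(m)=(m\ot 1)p\},\qquad T=A^\coH.$$
The functor $G=(-)^\coH:\Mm_A^H\to\Mm_T$ has left adjoint $F=-\ot_TA$, and
$$\can: A\ot_TA\to \Cc,\qquad \can(a\ot b)=(a\ot 1)\rho(b).$$

We view $M\ot H$ as a comodule via $M\ot \delta$, and write $\pi=M\ot\epsilon$. Then
\begin{equation}\label{eq:pi}
x_{[0]}(1\ot S(x_{[1]}))=\pi(x)\ot 1,\qquad (1\ot S^{-1}(y_{[1]}))y_{[0]}=\pi(y)\ot 1,
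\end{equation}
for $x\in M\ot H$ and $y\in A\ot H$. Consider
$$\wt{M}=\{x\in M\ot H\mid (\rho\ot H)(x)=\bigl((M\ot\delta)(x)\bigr)(p\ot 1)\},\qquad B=\wt{A}.$$
This is the construction of globalizations as equalizers from \cite{SV}; $B$ contains the
enveloping coaction of \cite{AB2}. We verify the properties that we need.

\begin{lemma}\label{le:B}
1) $B$ is a unital subalgebra and subcomodule of $A\ot H$, and $\wt{M}$ belongs to the category
$\Mm_B^H$ of ordinary relative Hopf modules.\\
2) $\rho(M)\subset \wt{M}$, and $xp=\rho(\pi(x))$ for $x\in\wt{M}$. In particular, $\pi: B\to A$ is a
surjective algebra map with kernel $I=B(1-p)$, and $(1-p)Bp=0$.\\
3) $\wt{M}^\coH=M^\coH\ot 1$. Thus $B^\coH\cong T$, and $A\cong Bp$ as left $T$-modules.
\end{lemma}

\begin{proof}
$\wt{M}$ is the equalizer of two colinear maps, so it is a subcomodule. Clearly $1\ot 1\in B$.
For $x\in\wt{M}$ and $b\in B$, we have $(p\ot 1)(\rho\ot H)(b)=(\rho\ot H)(b)$, and therefore
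$$(\rho\ot H)(xb)=(M\ot\delta)(x)\,(\rho\ot H)(b)=(M\ot\delta)(xb)\,(p\ot 1).$$
This proves 1). The inclusion in 2) is the last axiom in \eqref{eq:ax}, and $xp=\rho(\pi(x))$ follows
after applying $\epsilon$ to the last factor in the equation defining $\wt{M}$. The remaining
claims in 2) follow from $\pi\rho(a)=a$ and $p\rho(a)=\rho(a)$. Finally, the coinvariants of
$M\ot H$ are the elements $m\ot 1$, and $m\ot 1\in\wt{M}$ if and only if $m\in M^\coH$. Also
$\rho(ta)=(t\ot 1)\rho(a)$ for $t\in T$ and $a\in A$.
\end{proof}

Let $V=\{p_{[0]}\xi(p_{[1]})\mid \xi\in H^*\}$ be the subcomodule of $B$ generated by $p$. As
$\pi(p)=1$, it follows from \eqref{eq:pi} that
\begin{equation}\label{eq:one}
1\in V(1\ot H)\quad\text{and}\quad 1\in (1\ot H)V.
\end{equation}

\begin{lemma}\label{le:V}
1) If $P\in\Mm_B^H$, then a subcomodule of $P$ that contains $Pp$ also contains $PV$.
If $P\in {}_B\Mm^H$ and $pP=0$, then $VP=0$.\\
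2) If $\rho$ is symmetric, then $p$ is central in $B$.
\end{lemma}

\begin{proof}
1) For $x\in P$, we have in the two respective cases
\begin{align*}
xp_{[0]}\ot p_{[1]}&=(x_{[0]}p)_{[0]}\ot S^{-1}(x_{[1]})(x_{[0]}p)_{[1]};\\
p_{[0]}x\ot p_{[1]}&=(px_{[0]})_{[0]}\ot (px_{[0]})_{[1]}S(x_{[1]}).
\end{align*}
2) Symmetry says that $p$ commutes with the subcomodule generated by $\rho(A)=Bp$, which contains
$BV$ by 1). For $b\in B$ and $v\in V$ we find $pbv=bvp=bpv$. Then $pb=bp$, by \eqref{eq:one}.
\end{proof}

\begin{proposition}\label{pr:equiv}
If $BVB=B$, then $M\mapsto \wt{M}$ is an equivalence of categories $\Mm_A^H\to\Mm_B^H$.
\end{proposition}

\begin{proof}
For $P\in\Mm_B^H$, consider the right $A$-module $\ol{P}=P/PI$ and the colinear map
$$\eta: P\to \ol{P}\ot H,\qquad \eta(x)=\ol{x_{[0]}}\ot x_{[1]}.$$
For $b\in B$ we have $\pi(b_{[0]})\ot b_{[1]}=b$, so $\eta(xb)=\eta(x)b$. Since $Ip=0$, we can define
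$\rho(\ol{x})=\eta(xp)=\eta(x)p$. Then
$$(\rho\ot H)\eta(x)=\eta(x_{[0]})p\ot x_{[1]}=\bigl((\ol{P}\ot\delta)\eta(x)\bigr)(p\ot 1).$$
Replacing $x$ by $xp$, we obtain the last axiom in \eqref{eq:ax}, and the other two are
immediate. So $\ol{P}\in\Mm_A^H$, and $\eta$ is a morphism in $\Mm_B^H$ from $P$ to
$P'=(\ol{P})^{\sim}$. It maps $Pp\cong\ol{P}$ bijectively onto $\rho(\ol{P})=P'p$. Its kernel and cokernel are
therefore killed by $p$, hence by $BVB=B$ (Lemma~\ref{le:V}), and $\eta: P\to P'$ is a natural isomorphism.
On the other hand, $\pi$ induces a natural isomorphism $\wt{M}/\wt{M}I\cong M$ in $\Mm_A^H$, by
Lemma~\ref{le:B}.
\end{proof}

\subsubsection*{Total integrals}
Let $k$ be a field. We call a linear map $\gamma: H\to A$ a \emph{total integral} if
$$\gamma(1)=1_A\quad\text{and}\quad \rho(\gamma(h))=(\gamma(h_{(1)})\ot h_{(2)})p\quad(h\in H).$$
This means that $h\mapsto\gamma(h_{(1)})\ot h_{(2)}$ is a unital colinear map $H\to B$, and every
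such map has this form. By Doi's theorem \cite{Doi}, a total integral exists if and only if $B$ is an injective
$H$-comodule.

\begin{proposition}\label{pr:exact}
If $k$ is a field and $G$ is exact, then $A$ has a total integral and $BVB=B$.
\end{proposition}

\begin{proof}
For a comodule $U$, the right $A$-module $U\ot A$ is in $\Mm_A^H$, with the codiagonal coaction.
The bijection $u\ot a\ot h\mapsto u_{[0]}\ot a\ot u_{[1]}h$ restricts to an isomorphism of comodules
$U\ot B\cong (U\ot A)^{\sim}$. Indeed, it transforms the two equations that define these subspaces into
each other, by means of the bijection
$u\ot a\ot h\ot h'\mapsto u_{[0]}\ot a\ot u_{[1]}h\ot u_{[2]}h'$. By Lemma~\ref{le:B},
$$U\ot\pi: (U\ot B)^\coH\to (U\ot A)^\coH$$
is bijective. So $U\mapsto (U\ot B)^\coH$ is exact. Passing to duals, $\Hom^H(-,B)$ is exact on finite
dimensional comodules, and $B$ is injective.

The map $V\ot A\to A$, $v\ot a\mapsto \pi(v)a$ is surjective, and it is a morphism in $\Mm_A^H$
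because $\rho(\pi(v)a)=v\rho(a)$. Hence there is $\sum_i v_i\ot b_i\in (V\ot B)^\coH$ with
$\pi(\sum_i v_ib_i)=1$. As $\pi$ is injective on $B^\coH$, we get $\sum_i v_ib_i=1$.
\end{proof}

\section{Lifting the canonical map}\label{se:3}
Let $Y$ and $K$ be the image and the cokernel of
$$\beta: B\ot B\to X=B\ot H,\qquad \beta(x\ot y)=xy_{[0]}\ot y_{[1]}.$$
We give $X$ the structures of Section~\ref{se:1}, where $Z=H$ has the right regular action and the
coaction $h\mapsto h_{(2)}\ot S(h_{(1)})$. Then $\beta$ is a bimodule map, and the coaction of $X$ sends
$\beta(x\ot y)$ to $\beta(x_{[0]}\ot y)\ot x_{[1]}$. So $Y$ is a subbimodule and a subcomodule, and
$K\in {}_B\Mm^H$. $Y$ is also stable under $B\ot\delta$, and this second coaction makes $K$ an object of
$\Mm_B^H$.

\begin{lemma}\label{le:IK}
If $\can$ is surjective, then $(A\ot 1)B=A\ot H$ and $IK=K$.
\end{lemma}

\begin{proof}
$(A\ot 1)B$ is a subcomodule of $A\ot H\in\Mm_B^H$ that contains $(A\ot 1)\rho(A)=(A\ot H)p$.
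By Lemma~\ref{le:V} and \eqref{eq:one}, it contains $(A\ot H)V=A\ot H$. The map
$\pi\ot H: X\to A\ot H$ has kernel $IX$ and sends $Y$ onto $(A\ot 1)B$. Hence $X=Y+IX$.
\end{proof}

\begin{proposition}\label{pr:flip}
Assume that $H$ is finitely generated and projective, and that $\can$ is surjective. Then $Kp=0$
and $B(A\ot 1)=A\ot H$.
\end{proposition}

\begin{proof}
$Kp$ is a direct summand of the finitely generated left $B$-module $K$. If it is nonzero, then it has
a simple quotient. By Schur's lemma, this quotient is a vector space over a residue field $\kappa$ of $k$,
so $(K\ot\kappa)p\neq 0$. We apply Proposition~\ref{pr:det} to $B\ot\kappa$ and to the subspaces spanned by the
images of $Y$ and $I$; Lemma~\ref{le:IK} allows this. We obtain $b\in 1+(B\ot\kappa)(1-p)$
with $(K\ot\kappa)b=0$. Since $bp=p$, this is a contradiction.

Thus $Xp\subset Y$. As in the global theory, consider the bijection $\Psi: X\to X$,
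$\Psi(b\ot h)=b_{[0]}\ot b_{[1]}S(h)$. It satisfies $\Psi(xb)=\Psi(x)(b\ot 1)$ for $x\in X$ and $b\in B$.
Therefore $Bp\ot H=\Psi(Xp)$ is contained in $\Psi(Y)$, which is the span of the elements $b_{[0]}b'\ot b_{[1]}$.
Applying $\pi\ot H$, we find $A\ot H=B(A\ot 1)$.
\end{proof}

\begin{lemma}\label{le:comm}
Let $k$ be a field, and assume that $\rho$ is symmetric or that $H$ is commutative. Then $A$ has a
nilpotent ideal $\mathfrak{a}$ such that $p$ becomes central in the image of $B$ in
$(A/\mathfrak{a})\ot H$.
\end{lemma}

\begin{proof}
In the symmetric case, take $\mathfrak{a}=0$, by Lemma~\ref{le:V}. Let $H$ be commutative.
By \eqref{eq:pi}, $A\ot H=B(1\ot H)$, so $(1-p)(A\ot H)p=0$. It suffices to find a nilpotent ideal
$\mathfrak{a}$ with $p(A\ot H)(1-p)\subset \mathfrak{a}\ot H$. We may assume that $k$ is algebraically closed,
since an ideal found after extending scalars can be intersected with $A$.

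We have $p\in A\ot H_0$ for a finitely generated subalgebra $H_0$ of $H$. Write
$H_0=H_1\times\cdots\times H_r$, where the $H_i$ have no nontrivial idempotents, and choose algebra maps
$g_i: H_i\to k$. For any algebra $R$, an idempotent $x\in R\ot H_i$ with $(R\ot g_i)(x)=0$ is zero.
Indeed, the smallest ideal $\mathfrak{c}$ of $H_i$ with $x\in R\ot\mathfrak{c}$ is proper, finitely generated
and equal to its square, so it is zero.

Let $q_i\in A\ot H_i$ be the components of $p$, and $e_i=(A\ot g_i)(q_i)$. Then $e_i$ is an idempotent with
$(1-e_i)Ae_i=0$, so $e_iA$ and $A(1-e_i)$ are two-sided ideals. Taking for $R$ the two
corresponding quotients, we see that $q_i\in e_iA\ot H_i$ and $1-q_i\in A(1-e_i)\ot H_i$. Hence
$\mathfrak{a}=\sum_i e_iA(1-e_i)$ has the required property. It is nilpotent, being a finite sum of
ideals of square zero.
\end{proof}

\begin{theorem}\label{th:lift}
Let $k$ be a field. Assume that $H$ is finite dimensional, or that $H$ is commutative, or that $\rho$ is symmetric.
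If $\can$ is surjective, then $BV=B$ and $\beta$ is surjective.
\end{theorem}

\begin{proof}
If $H$ is finite dimensional, then $BV=B$ by Corollary~\ref{co:ideal} and \eqref{eq:one}, and
$K=KV=0$ by Proposition~\ref{pr:flip} and Lemma~\ref{le:V}.

In the other two cases, take $\mathfrak{a}$ from Lemma~\ref{le:comm}. Let $A'=A/\mathfrak{a}$, and let
$B'$, $V'$, $p'$ be the images of $B$, $V$, $p$ in $A'\ot H$. The kernel $\mathfrak{n}$ of $B\to B'$ is a
nilpotent ideal and a subcomodule. Write $\ad_h(x)=h_{(1)}xS(h_{(2)})$ for $h,x\in H$. We first use
the adjoint action to make $V'$ an $H$-module.

Let $E\subset H$ be the smallest subspace with $p'\in A'\ot E$. The left $A'$-linear endomorphism
$$a\ot h\mapsto (a\ot h_{(1)})p'(1\ot S(h_{(2)}))$$
of $A'\ot H$ sends $b\in B'$ to $p'(\pi(b)\ot 1)\in A'\ot E$, by \eqref{eq:pi} and the centrality of $p'$.
Since $(A'\ot 1)B'=A'\ot H$ by Lemma~\ref{le:IK}, its whole image lies in $A'\ot E$. It sends $1\ot h$ to
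$(A'\ot\ad_h)(p')$, so $E$ is stable under the adjoint action. The same holds for the finite
dimensional left coideal $D$ generated by $E$, because
$$x_{(1)}\ot \ad_h(x_{(2)})=S(h_{(1)})\,\ad_{h_{(2)}}(x)_{(1)}\,h_{(3)}\ot \ad_{h_{(2)}}(x)_{(2)}.$$
We can write $p'_{[0]}\ot p'_{[1]}=\sum_i v_i\ot d_i$, where the $v_i$ and $d_i$ are bases of $V'$ and $D$.
The formula $\sum_i v_i\cdot h\ot d_i=\sum_i v_i\ot\ad_h(d_i)$ defines a right $H$-action on $V'$. For
$b\in B'$, the elements $p'_{[0]}\ot p'_{[1]}$ and $b_{[0]}\ot b_{[1]}$ commute, hence
$$\sum_i v_ib\ot d_i=\sum_i b_{[0]}v_i\ot b_{[1]}d_iS(b_{[2]}).$$
This says that $vb=b_{[0]}(v\cdot b_{[1]})$ for all $v\in V'$.

It follows that the multiplication $\chi: X'=B'\ot V'\to B'$ is a map of bimodules and comodules.
Its image $J=B'V'$ is an ideal and a subcomodule. The subcomodule $J^2$ contains $p'$, so $J^2=J$, and
$X'=\Ker\chi+JX'$. By Proposition~\ref{pr:det}, there is $b\in 1+J$ with $Jb=0$. Then $b=0$ by \eqref{eq:one}, so
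$J=B'$. Thus $BV+\mathfrak{n}=B$, and $BV=B$ since $\mathfrak{n}$ is nilpotent.

Finally, let $K'=K/\mathfrak{n}K\in{}_B\Mm^H$. By Lemma~\ref{le:IK} and the centrality of $p'$, we have
$K'=IK'=(1-p)K'$. So $pK'=0$, and $K'=BVK'=0$ by Lemma~\ref{le:V}. Hence $K=\mathfrak{n}K$, and $K=0$.
\end{proof}

\section{The structure theorems}\label{se:4}
We begin with the case where $H$ is finitely generated and projective over a commutative ring $k$.
The following facts are in \cite[Sec. 4 and 5]{CJ}. $\Mm_A^H$ is the category of left modules over
the partial smash product $\Lambda=\ul{A^\op\# H^{*{\rm cop}}}\cong {}_A\Hom(\Cc,A)^\op$, and
the action on $A$ is a ring map $\theta:\Lambda\to{}_T\End(A)$, which is the left $A$-dual of $\can$.
By \cite[Theorem 5.2]{CJ}, $A$ is a faithfully flat partial $H$-Galois extension of $T$ if and only if $\theta$ is bijective and $A$ is
a left $T$-progenerator, if and only if the associated Morita context is strict, if and only if $(F,G)$ is an
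equivalence.

Let $\int$ be the module of all $\lambda\in H^*$ with $h_{(1)}\lambda(h_{(2)})=\lambda(h)1$ for $h\in H$.
It is a right ideal of $H^*$, and $\lambda\ot h\mapsto\lambda(-\,S(h))$ is an isomorphism $\int\ot H\cong H^*$,
see \cite{Pareigis}. Evaluating the preimage of $\epsilon$ at $1$, we find $\lambda_i\in\int$ and $h_i\in H$
such that
\begin{equation}\label{eq:int}
\sum_i\lambda_i(h_i)=1.
\end{equation}
For $x\in\wt{M}$ and $\lambda\in\int$, the element $(M\ot\lambda)(x)\ot 1=x_{[0]}\lambda(x_{[1]})$ lies in $\wt{M}$.
By Lemma~\ref{le:B},
\begin{equation}\label{eq:coinv}
(M\ot\lambda)(\wt{M})\subset M^\coH.
\end{equation}
In particular, we have a left $T$-linear trace map
$$\tr: \textstyle\int\ot A\to T,\qquad \tr(\lambda\ot a)=(A\ot\lambda)\rho(a).$$

\begin{theorem}\label{th:KT}
Let $H$ be a finitely generated projective Hopf algebra over a commutative ring, and $A$ any right
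partial $H$-comodule algebra. The following are equivalent:\\
1) $\can$ is surjective;\\
2) $A$ is a generator of $\Mm_A^H$;\\
3) $\theta$ is bijective, and $A$ is finitely generated and projective as a left $T$-module;\\
4) $\can$ is bijective.
\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow 2)}$. Let $M\in\Mm_A^H$. By \eqref{eq:pi} and Proposition~\ref{pr:flip},
$$M\ot H=\wt{M}(A\ot H)=\wt{M}B(A\ot 1)=\wt{M}(A\ot 1).$$
For $m\in M$, it follows from \eqref{eq:int} and \eqref{eq:coinv} that
$m=\sum_i(M\ot\lambda_i)(m\ot h_i)\in M^\coH A$. Every element of $M^\coH$ is the image of $1_A$ under a morphism
$A\to M$, so $A$ is a generator.\\
$\ul{2)\Rightarrow 3)}$. A generator of a module category is finitely generated and projective over its endomorphism ring, and
has the double centralizer property \cite[18.8]{Wisbauer}. The endomorphisms of $A$ in $\Mm_A^H$ are the left
multiplications by elements of $T$.\\
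$\ul{3)\Rightarrow 4)}$. $\can$ is a map between finitely generated projective left $A$-modules, and its dual is bijective.\\
$\ul{4)\Rightarrow 1)}$ is trivial.
\end{proof}

\begin{theorem}\label{th:trace}
With $H$ and $A$ as in Theorem~\ref{th:KT}, the following are equivalent:\\
1) $A$ is a faithfully flat partial $H$-Galois extension of $T$;\\
2) $\can$ and $\tr$ are surjective.
\end{theorem}

\begin{proof}
$\ul{2)\Rightarrow 1)}$. Surjectivity of $\tr$ makes $A$ a generator of the left $T$-modules. By Theorem~\ref{th:KT}, $\can$ is
bijective and $A$ is a left $T$-progenerator.\\
$\ul{1)\Rightarrow 2)}$. First let $k$ be a field, and write $\xi\cdot b=b_{[0]}\xi(b_{[1]})$ for $\xi\in H^*$, $b\in B$.
$G$ is an equivalence, so Proposition~\ref{pr:exact} gives a unital colinear map $\phi: H\to B$. Then
$$1=\sum_i\phi\bigl(h_{i(1)}\lambda_i(h_{i(2)})\bigr)=\sum_i\lambda_i\cdot\phi(h_i)\in \textstyle\int\cdot B.$$
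By Theorem~\ref{th:lift} and Lemma~\ref{le:V}, $B=BV=H^*\cdot\rho(A)$. Since $\int$ is a right ideal of $H^*$, we get
$1\in\int\cdot\rho(A)=\tr(\int\ot A)\ot 1$. So $\tr$ is surjective.

For general $k$, suppose that the cokernel of $\tr$ is nonzero. It is a cyclic left $T$-module, so it remains
nonzero after tensoring with some residue field $\kappa$ of $k$. The coinvariants of $A\ot\kappa$ are
$GF(T\ot\kappa)=T\ot\kappa$. Hence $A\ot\kappa$ is a faithfully flat partial $H\ot\kappa$-Galois extension of
$T\ot\kappa$. By \eqref{eq:int}, $\int\ot\kappa$ maps onto the one-dimensional space of integrals on $H\ot\kappa$.
The first part now shows that $\tr\ot\kappa$ is surjective, a contradiction.
\end{proof}

\begin{example}\label{ex:nonsym}
Let $k$ be a field, and $H$ the algebra of functions on the group $\{1,\sigma\}$, with its basis of idempotents
$u_1,u_\sigma$. Let $R$ be the algebra of upper triangular $2\times 2$ matrices. On $A=R\times k$, define
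$$\sigma(r,x)=(xe_{11},r_{11}),\qquad \rho(a)=a\ot u_1+\sigma(a)\ot u_\sigma.$$
The map $\sigma$ is multiplicative and $\sigma(\sigma(a))=a\sigma(1_A)$, so $\rho$ is a partial coaction.
It is not symmetric, because $\sigma(1_A)=(e_{11},1)$ is not central. We have $T=\{(r,r_{11})\}\cong R$.
For $f=(1,0)$ and $f'=(0,1)$, we find $\can(f\ot f+f'\ot f')=1\ot u_1$. This element and $p$ generate $\Cc$
as a left $A$-module, so $\can$ is surjective. Also $f+\sigma(f)=1_A$, so $\tr$ is surjective, and Theorem~\ref{th:trace} applies.

However, $A$ is not flat as a right $T$-module, since its summand $0\times k$ is the simple
$R$-module that is not projective. The second bimodule of the Morita context is
${}_T\Hom(A,T)\cong R\oplus e_{11}R$, of dimension $5$, whereas $\dim A=4$. In \cite{AB1} both
bimodules are $A$, and in \cite{AB1,CFPQT} $A$ is projective as a right $T$-module.
\end{example}

\begin{example}\label{ex:bialg}
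Theorem 5.2 in \cite{CJ} also holds for bialgebras, but Theorem~\ref{th:KT} needs the antipode. Let $H$ be the
bialgebra of functions, with values in a field $k$, on the monoid $\{1,m,0\}$ with $m^2=0$. On $A=k\times k$, the formula
$\rho(x,y)=(x,y)\ot u_1+(y,0)\ot u_m$ defines a partial coaction with $T=k$. Here $\can$ maps a space of dimension $4$
onto a space of dimension $3$.
\end{example}

\subsubsection*{Hopf algebras of arbitrary dimension}
From now on, $k$ is a field. We will apply the following result to the ordinary comodule algebra $B$.
By \cite[Theorem I]{Schneider}, these conditions are equivalent:\\
(a) $\beta$ is surjective and $B$ is an injective comodule;\\
(b) $(-)^\coH:\Mm_B^H\to\Mm_T$ is an equivalence;\\
(c) $B$ is an $H$-Galois extension of $T$, faithfully flat as a left $T$-module.\\
When they hold, $B$ is a projective left $T$-module, by \cite[Theorem 5.6]{SS}.

\begin{theorem}\label{th:Sch}
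Let $H$ be a Hopf algebra with bijective antipode over a field, and $A$ a right partial $H$-comodule algebra.
Consider the following assertions:\\
1) $A$ is a faithfully flat partial $H$-Galois extension of $T$;\\
2) $(F,G)$ is an equivalence of categories;\\
3) $BVB=B$, and $B$ is a faithfully flat $H$-Galois extension of $T$;\\
4) $\can$ is bijective, and $A$ is a projective generator as a left $T$-module;\\
5) $\can$ is surjective and $G$ is exact;\\
6) $\can$ is surjective and $A$ has a total integral;\\
7) $\can$ is bijective and $A$ is faithfully flat as a right $T$-module.\\
The assertions 1)--4) are always equivalent, and they imply 5), which implies 6).
If $H$ is finite dimensional or commutative, then 1)--6) are equivalent.
If $\rho$ is symmetric, then 1)--7) are equivalent.
\end{theorem}

\begin{proof}
$\ul{1)\Leftrightarrow 2)}$. By \cite[Prop. 5.1]{CJ}, 1) holds if and only if 2) holds and $A$ is flat as a left $T$-module.
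Flatness follows from 2), since $F$ and the forgetful functor are then exact.\\
$\ul{2)\Leftrightarrow 3)}$. Both assertions imply that $BVB=B$, see Proposition~\ref{pr:exact}. By
Proposition~\ref{pr:equiv} and Lemma~\ref{le:B}, $G$ is then an equivalence if and only if (b) holds.\\
$\ul{1)\Rightarrow 4)}$. We know that 3) holds, so $B$ and its direct summand $Bp\cong A$ are projective left $T$-modules.
The trace ideal $\mathfrak{t}$ of $A$ then satisfies $\mathfrak{t}A=A$, and $\mathfrak{t}=T$ by faithful flatness.\\
$\ul{4)\Rightarrow 1)}$ is clear, and 1) and 2) together imply 5).\\
$\ul{5)\Rightarrow 6)}$ is Proposition~\ref{pr:exact}.\\
$\ul{6)\Rightarrow 3)}$, under any of the three additional assumptions. By Theorem~\ref{th:lift}, $BVB=B$ and $\beta$ is
surjective. The total integral makes $B$ injective, so (a) holds.\\
$\ul{1)\Leftrightarrow 7)}$, for $\rho$ symmetric. In this case $A^\op$ is a symmetric partial $H^\op$-comodule algebra.
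As $p$ is central in $B$, the coinvariants and the total integrals of $A$ are also coinvariants and total integrals of $A^\op$.
The converse follows by interchanging $A$ and $A^\op$. Up to the flip, the canonical map of $A^\op$ is
$$\can': A\ot_TA\to p(A\ot H),\qquad \can'(a\ot b)=\rho(a)(b\ot 1).$$
Consider the endomorphisms of $A\ot H$ given by
$$\psi(a\ot h)=\rho(a)(1\ot S(h)),\qquad \psi'(a\ot h)=(1\ot S^{-1}(h))\rho(a).$$
By \eqref{eq:ax} and symmetry, $\psi'\psi(x)=xp$, $\psi\psi'(x)=px$ and $\psi'\circ\can'=\can$. So $\psi'$ restricts to a bijection
$p(A\ot H)\to(A\ot H)p$, and $\can'$ is surjective, resp. bijective, if and only if $\can$ is. Hence 7) for $A$ is 1) for $A^\op$,
while 6) for $A$ is 6) for $A^\op$. The equivalence of 1) and 6), for both algebras, finishes the proof.
\end{proof}

Over a cosemisimple Hopf algebra every comodule is injective, so total integrals always exist.

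\begin{corollary}
Let $H$ be a cosemisimple Hopf algebra over a field, and assume that $H$ is finite dimensional or commutative, or that $\rho$ is
symmetric. Then $A$ is a faithfully flat partial $H$-Galois extension of $T$ if and only if $\can$ is surjective.
\end{corollary}

\begin{remark}
Example~\ref{ex:nonsym} shows that 1) does not imply 7) without symmetry, even if $H$ is commutative and of dimension $2$.
We have not decided whether 5) or 6) implies 1) in the case that Theorem~\ref{th:Sch} leaves out. For 6), it would be
enough to prove Theorem~\ref{th:lift} without its additional assumption.
\end{remark}

\end{document}
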